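\documentclass[preprint,12pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{{\rm e}}

\begin{document}
\begin{frontmatter}

\title{Rogue lumps of the two-dimensional Yajima--Oikawa system that leave no trace on the constant background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known rogue lumps of the two-dimensional Yajima--Oikawa system are accompanied by wave packets or solitons that never decay.
We use the Darboux transformation to construct rogue lumps that tend to the constant background uniformly in all three independent variables.
Their lifetime can be prescribed, and their amplitude is controlled in the whole of space-time: away from the lump, the long wave is at most one eighth of the lump amplitude, up to an arbitrarily small error.
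Such solutions exist for any number of short-wave components, including the scalar case, and for any signs of the nonlinear terms.
Multi-lumps and higher-order lumps are also shown to be limits of solutions localized in all three variables.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The two-dimensional Yajima--Oikawa (YO) system describes the resonant interaction of a long wave with $N$ short waves.
It has been derived for a two-layer fluid \cite{OOF}, for Kerr-type media \cite{OMO,KVL} and for the optical generation of terahertz radiation \cite{SU}.
Its lumps and line rogue waves were found in Ref.~\cite{CCFM}.
The emission and absorption of a lump by a dark soliton were described in Ref.~\cite{RPHK}.

A rogue wave is expected to ``appear from nowhere and disappear without a trace'' \cite{AAT}.
A lump lives forever, and a line rogue wave is not localized in the plane.
Ustinov \cite{U1} came closer to this picture by finding, from an ansatz, a lump of finite lifetime (a rogue lump) of the two-component system.
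The ansatz does not apply in the scalar case.
Moreover, the lump is preceded and followed by wave packets that keep one eighth of its long-wave amplitude for all time.

Later, rogue lumps were obtained from resonant collisions with line solitons or homoclinic orbits, both for the YO system \cite{RKH,RKMH} and for the Kadomtsev--Petviashvili equation \cite{RCMH,SZZ}.
The accompanying waves persist in these solutions too.
Related solutions of the Davey--Stewartson equation are given in Refs.~\cite{RFH,RHC}.
YO waves that do vanish in the remote past and future were found in Ref.~\cite{U2} by dressing with a Gaussian wave packet.
They require the zero background, $N\ge2$ and nonlinear terms of different signs.

Here we construct rogue lumps that converge to a nonzero constant background in every direction of space-time, with no restriction on $N$ or on the signs.
To our knowledge, no such solutions of the YO system have been given before.
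The ratio $1/8$ of Ref.~\cite{U1} is retained, up to an arbitrarily small error, as a global bound on the accompanying waves, and these waves now die out.
We use the Darboux transformation (DT) of Refs.~\cite{SU,U1} and, as in Ref.~\cite{U2}, a dispersing eigenfunction.
The new ingredients are an eigenfunction whose saddle points can be controlled at all points of space-time, and a passage from two short-wave components to one.

Section~2 contains the DT.
In Section~3 it is used to obtain elementary rogue lumps and a class of localized solutions.
The main result is proved for two components in Section~4.
Section~5 treats the scalar system, arbitrary $N$ and lumps of higher order.
Section~6 sums up.

\section{Linear system and Darboux transformation}

In the notation of Ref.~\cite{U1}, where $\tau$ is time, the YO system reads
\begin{equation}
i(\partial_y+\partial_x)\varphi_n=-\partial_\tau^2\varphi_n-u\varphi_n,\qquad
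\partial_yu=\partial_\tau\sum_{n=1}^N\sigma_n|\varphi_n|^2,\qquad \sigma_n=\pm1.
\label{YO}
\end{equation}
We fix a real background $\varphi_n=a_n$, $u=0$, with $A=\sum\sigma_na_n^2\ne0$, and put
$$
t=x,\qquad \eta=A(y-x)/2,\qquad P=(\tau,t,\eta).
$$
Let $\varphi_n=a_n\psi_1+b_n\psi_2$, where the $b_n$ are real, $\sum\sigma_na_nb_n=0$ and $\sum\sigma_nb_n^2=A$.
Then Eqs.~(\ref{YO}) follow from
\begin{equation}
i\partial_t\psi_j+\partial_\tau^2\psi_j+u\psi_j=0\quad(j=1,2),\qquad
u_\eta=2\left(|\psi_1|^2+|\psi_2|^2\right)_\tau .
\label{red}
\end{equation}
In the case $N=2$, $\sigma_1=\sigma_2=1$ studied in Ref.~\cite{U1}, one takes $b=(a_2,-a_1)$.
If $\psi_2=0$, the $b_n$ are not needed, and $N$ and the signs are arbitrary.

For $\lambda>0$, system (\ref{red}) is invariant under the substitution $P\to(\lambda\tau,\lambda^2t,\eta/\lambda)$ combined with multiplication of $u$ by $\lambda^2$.
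We may therefore normalize the lump amplitude $16\lambda^2$ to $16$.

We need the DT of Refs.~\cite{SU,U1} in the following form.

\begin{lemma}\label{L1}
Let $g_t=ig_{\tau\tau}$, $g_{\tau\eta}=-g$, $\chi=g_\tau$ and $f=f(\eta)$.
Let $\delta>0$ satisfy
\begin{equation}
\delta_\tau=|\chi|^2,\qquad \delta_t=i(\chi^*\chi_\tau-\chi\chi_\tau^*),\qquad
\delta_\eta=-|g|^2-|f|^2.
\label{form}
\end{equation}
Then system (\ref{red}) has the solution
\begin{equation}
\begin{gathered}
\psi_1=1-\frac{g^*\chi}{\delta},\qquad \psi_2=-\frac{f^*\chi}{\delta},\\
u=2(\log\delta)_{\tau\tau}=\frac{4\re(\chi^*\chi_\tau)}{\delta}-\frac{2|\chi|^4}{\delta^2}.
\end{gathered}
\label{DT}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{form}), $v=\chi/\delta$ obeys
$iv_t+v_{\tau\tau}=-2v(\delta_{\tau\tau}/\delta-\delta_\tau^2/\delta^2)=-uv$.
This gives the equation for $\psi_2$.
Next,
$$
(i\partial_t+\partial_\tau^2+u)\psi_1=u-2\chi_\tau^*v-2\chi^*v_\tau=0 .
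$$
Finally, $|\psi_1|^2+|\psi_2|^2=1+(\log\delta)_{\tau\eta}$, which gives the equation for $u$.
\end{proof}

All functions $g$ used below are superpositions of the exponentials $\e^{\theta(\mu)}$, where
$$
\theta(\mu)=\mu\tau+i\mu^2t-\eta/\mu ,
$$
and decay rapidly with their derivatives as $\tau\to-\infty$.
Equations (\ref{form}) are then solved by
\begin{equation}
\delta=F(\eta)+\int_{-\infty}^\tau|\chi|^2d\tau',\qquad F'=-|f|^2 .
\label{delta}
\end{equation}

\section{Solutions on the constant background}

\subsection{Elementary rogue lumps}

Call a smooth pair $(F,f)$ \emph{admissible} if, for some $c>0$,
$$
F'=-|f|^2,\qquad |f|^2\le12F,\qquad F\ge c\,(1+\e^{-12\eta}).
$$
Put $w=\theta'(1)=\tau+\eta+2it$ and $g=(w-\frac12)\e^{\theta(1)}$, so that $\chi=(w+\frac12)\e^{\theta(1)}$.
Then $\delta=\frac12\e^{2\tau-2\eta}D$, where
$$
D=Q+2F(\eta)\e^{2\eta-2\tau},\qquad Q=|w|^2+\tfrac14 ,
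$$
and Lemma~\ref{L1} gives the solution
\begin{equation}
\begin{gathered}
\Psi_1=1-\frac{2(|w|^2-\frac14-2it)}{D},\qquad
\Psi_2=-\frac{(2w+1)f^*\e^{\eta-\tau+it}}{D},\\
U=2(\log D)_{\tau\tau}.
\end{gathered}
\label{el}
\end{equation}
For $F=f=0$ this is the usual lump.
It moves along the line $w=0$, on which $U=16$ and $|\Psi_1|^2=9$.
For an admissible pair, the second term of $D$ tends to infinity at both ends of this line, so the lump appears and then disappears.
Thus a single DT yields a rogue lump that contains an arbitrary function.

For example, take
\begin{equation}
F=\tfrac12\alpha^2(1+\e^{-12\eta}),\qquad f=\sqrt6\,\alpha\,\e^{-6\eta},\qquad\alpha>0.
\label{ex}
\end{equation}
On the line $w=0$ we have $D=\frac14+\alpha^2(\e^{-4\tau}+\e^{8\tau})$.
For small $\alpha$, the lifetime of the lump is therefore about $\frac34\log\frac1{2\alpha}$.
As $\alpha\to0$, solution (\ref{el}) tends locally uniformly to the usual lump.

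We shall need the bound
\begin{equation}
U\le16 .
\label{16}
\end{equation}
To prove it, put $p=Q/D$, $B^2=4t^2+\frac14$, $\tau+\eta=B\tan\gamma$ and $v=\cos2\gamma$.
Then $(\log Q)_\tau=B^{-1}\sin2\gamma$ and $(\log Q)_{\tau\tau}=B^{-2}v(1+v)$.
Since $B^{-2}\le4$,
\begin{align*}
U/2&=p(\log Q)_{\tau\tau}+p(1-p)\left[(\log Q)_\tau+2\right]^2\\
&\le p(2+6v^2)+8p(1-p)(2-v^2).
\end{align*}
The last expression is linear in $v^2$ and is at most $8$ for $v^2=0$ and $v^2=1$.
This proves (\ref{16}).

The same formula shows that $U$ is close to $2$ where $p=\frac12$ and $Q$ is large.
Hence solution (\ref{el}), like the rogue lump of Ref.~\cite{U1}, has fronts that do not decay.

\subsection{Localized solutions}

\begin{lemma}\label{L2}
Let $\Lambda\in C_0^\infty(0,\infty)$ and
\begin{equation}
\chi=\int\Lambda(k)\e^{\theta(ik)}dk,\qquad g=\int\frac{\Lambda(k)}{ik}\,\e^{\theta(ik)}dk .
\label{packet}
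\end{equation}
Let $f$ be smooth, $\inf F>0$ and $\sup|f|^2/F<\infty$.
Then solution (\ref{DT}), (\ref{delta}) is smooth on $\mathbb R^3$, and
\begin{equation}
|u|+|\psi_1-1|+|\psi_2|^2\le C(1+|P|)^{-2/3}.
\label{decay}
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta(ik)=i(k\tau-k^2t+\eta/k)$.
The first three $k$-derivatives of this phase vanish together only if $P=0$.
By the van der Corput estimate for curves of finite type \cite[Ch.~VIII]{Stein}, the functions $g$, $\chi$ and $\chi_\tau$ are $O((1+|P|)^{-1/3})$.
It remains to use $\delta\ge F$ in (\ref{DT}).
\end{proof}

\section{Localized rogue lumps of the two-component system}

\begin{theorem}\label{T1}
Let $(F,f)$ be admissible and $\varepsilon>0$.
There are numbers $R_0$, $M_0$ and solutions $(\psi_1,\psi_2,u)$ of system (\ref{red}), depending on a parameter $M\ge M_0$, with the following properties.
\begin{enumerate}
\item[(a)] Each solution is of the type described in Lemma~\ref{L2}. In particular, it is smooth and satisfies (\ref{decay}), with $C$ depending on $M$.
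\item[(b)] As $M\to\infty$, the solutions converge to the rogue lump (\ref{el}) uniformly on bounded sets.
\item[(c)] For all $M\ge M_0$ and $|P|\ge R_0$,
$$
-\varepsilon\le u\le2+\varepsilon,\qquad |\psi_1|^2+|\psi_2|^2\le9 .
$$
\item[(d)] For all $M\ge M_0$, the inequality $u\le16+\varepsilon$ holds everywhere.
\end{enumerate}
\end{theorem}

Since $R_0$ does not depend on $M$, statements (b) and (c) together cover all of space-time.
In particular, the fronts decay without producing any other high crest of $u$.

The solutions are generated by the eigenfunction
\begin{equation}
\chi=i\int\beta(k)(ik-1)\e^{E(ik)}dk,\qquad
E(\mu)=\theta(\mu)+\frac{M}{\mu-i\nu+M^{-2}} .
\label{chi}
\end{equation}
Here $\nu>0$ is a small number depending on $\varepsilon$, and $\beta\in C_0^\infty(0,\infty)$ equals $1$ on $[\nu/2,3\nu/2]$.
The pair to be used in (\ref{DT}), (\ref{delta}) is defined in (\ref{FM}).
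The lump arises near the point $P_M$ given by (\ref{centre}), which is moved to the origin at the end of the proof.

\subsection{Choice of the contour}

If $M\to\infty$ and $P/M\to(X,T,H)$, then $E/M$ tends to
$$
\Phi(\mu)=\mu X+i\mu^2T-\frac H\mu+\frac1\xi,\qquad \xi=\mu-i\nu .
$$
Write $\mu=\rho+ik$. Then
$$
\re\Phi=\rho G,\qquad G=X-2kT-\frac{H}{|\mu|^2}+\frac1{|\xi|^2}.
$$
Differentiation in $\rho$ gives the identity
\begin{equation}
\re\Phi=\rho\re\Phi'+Z,\qquad Z(\mu,H)=2\rho^3\left(\frac1{|\xi|^4}-\frac H{|\mu|^4}\right).
\label{Z}
\end{equation}
Thus $Z$ is the height of a saddle point situated at $\mu$.

Next we define the level below which saddle points will not affect the solution. Put
$$
h=1-H,\quad h_1=\sqrt{2\nu/3},\quad H_1=1-h_1,\quad c_\nu=2-\frac{2}{(1+\nu^2)^2}=O(\nu^2),
$$
and $Z_1=Z(1,H_1)=2h_1-c_\nu>0$.
Choose a smooth function $L(h)$ on $\mathbb R$ such that
$$
\begin{gathered}
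L=3h^3/\nu-c_\nu\quad(h_1\le h\le1),\\
3\le L'\le6\quad(h\le h_1),\qquad 9/\nu\le L'\le10/\nu\quad(h\ge1).
\end{gathered}
$$
Note that $L(h_1)=Z_1$ and $L'(h_1)=6$.
The level in question is $L_+=\max(L,Z_1)$.

Let $S_r$ be the semicircle $|\xi|=r$, $\rho>0$.
Let $\Gamma_r$ be the contour from $i\nu/2$ to $3i\nu/2$ made of $S_r$ and two segments of the imaginary axis.
We use $r\ge\nu$ only when $H\ge0$.
In that case the contour avoids the origin along a small circular arc in the right half-plane.
We have $\re\Phi=0$ on the segments, and $\re\Phi$ is less than any given positive number on the arc if the arc is small enough.

Call $\mu_*\in S_r$ a \emph{dominant saddle} if $\Phi'(\mu_*)=0$, $\re\Phi(\mu_*)>0$, and $\mu_*$ is the unique and nondegenerate maximum point of $\re\Phi$ on $S_r$.
In particular, $\Phi''(\mu_*)\ne0$.

\begin{lemma}\label{L3}
If $\nu$ is small enough, then for every real $(X,T,H)$ one of the following holds.
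\begin{enumerate}
\item[(A)] $\re\Phi<L_+(h)$ on some contour $\Gamma_r$.
\item[(B)] Some $\Gamma_r$ contains a dominant saddle $\mu_*$, whose real part satisfies $2\rho_*^2<2+\varepsilon$ and $\rho_*L'(h)<8$.
\end{enumerate}
Moreover, if $H\ge0$, every zero of $\Phi'$ with $\rho>0$ and $Z>0$ is a dominant saddle.
\end{lemma}

\begin{proof}
\emph{Concavity.}
Parametrize $S_r$ by $k$. On $S_r$ we have $|\mu|^2=r^2-\nu^2+2\nu k$, and therefore
$$
\frac{d^2G}{dk^2}=-\frac{8\nu^2H}{|\mu|^6},\qquad \frac{d^2}{dk^2}\frac1\rho\ge\frac{r^2}{\rho^5}.
$$
Put $r_0=3/L_+$ if $H\ge0$, and $r_0=3\nu/(4h)$ if $H<0$. We claim that
\begin{equation}
\frac{d^2}{dk^2}\Big(G-\frac\ell\rho\Big)<0\quad(r\le r_0,\ \ell\ge L_+/2),\qquad
Z<L_+\ \text{ on }S_{r_0}.
\label{conc}
\end{equation}
For $H\ge0$ the first inequality holds for all positive $r$ and $\ell$, and the second follows from $Z\le2/r$.

For $H<0$ we have $L_+\ge2.99h/\nu$, $\rho/|\mu|\le r/\nu$ and $|\mu|\ge\nu-r$.
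Since $h^3(h-\frac34)\ge(3h-2)(h-\frac34)\ge3(h-1)$,
$$
\frac{|H|r^3}{\nu^3(\nu-r)}\le\frac{27(h-1)}{64\nu h^2(h-\frac34)}\le\frac{9h}{64\nu}\qquad(r\le r_0).
$$
Hence $8\nu^2|H|\rho^5/(r^2|\mu|^6)\le9h/(8\nu)<L_+/2$.
Also, $Z\le(\frac83+\frac9{32})h/\nu<L_+$ on $S_{r_0}$.
This proves (\ref{conc}).

Suppose that the restriction of $\re\Phi=\rho G$ to $S_r$, $r\le r_0$, has a critical point with value $\ell\ge L_+/2$.
Then $G-\ell/\rho$ vanishes there together with its derivative.
By (\ref{conc}), this point is the unique maximum point and is nondegenerate.
For $H\ge0$ the argument works for all positive $r$ and $\ell$, which proves the last statement of the lemma.

\emph{Existence of the saddle.}
Let $m(r)=\sup_{S_r}\re\Phi$.
If $m(r)<L_+$ for some $r\le r_0$, we have case (A).
Otherwise $m\ge L_+$ on $(0,r_0]$.
The supremum is then attained, because $\limsup\re\Phi\le0$ at the ends of $S_r$.
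By the preceding paragraph and the implicit function theorem, the maximum point depends smoothly on $r$.
At this point $\xi\Phi'=rm'(r)$, so (\ref{Z}) becomes
$$
m(r)=\rho^2m'(r)/r+Z .
$$
By (\ref{conc}), $m'(r_0)>0$.
Since $m(r)\to\infty$ as $r\to0$, the function $m$ has an interior minimum.
It gives a dominant saddle $\mu_*$ with $Z(\mu_*,H)\ge L_+$.

\emph{Bounds on $\rho_*$.}
If $h>1$, then $\rho_*\le3\nu/4$ and $\rho_*L'\le7.5$.

Let $h_1\le h\le1$. Since $|\partial_k(\rho^2+k^2)^{-2}|\le1.05\rho^{-5}$, at $\mu_*$ we have
$$
L\le Z=2\rho^3\left[\frac h{|\xi|^4}+H\Big(\frac1{|\xi|^4}-\frac1{|\mu|^4}\Big)\right]
\le\frac{2h}\rho+\frac{2.1\nu H}{\rho^2}.
$$
Solving for $\rho$ and using $L\le3h^3/\nu$, we get
$$
\rho_*\le\frac hL\left(1+\sqrt{1+6.3h(1-h)}\right).
$$
As $\nu\to0$, we have $h/L=(1+o(1))h_1^2/(2h^2)$ and $hL'/L=3+o(1)$, uniformly on $[h_1,1]$.
Thus $\rho_*\le(1+o(1))(1+1.6h_1)=1+o(1)$, and
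$$
\rho_*L'\le3(1+\sqrt{2.575})+o(1)<8 .
$$

If $h<h_1$, then $Z(\mu_*,H_1)\ge Z(\mu_*,H)\ge Z_1$.
So the bound $\rho_*\le1+o(1)$ found for $h=h_1$ applies, and $L'\le6$.
\end{proof}

From now on $\nu$ is fixed.

\subsection{Formation of the lump}

Write
$$
\langle q\rangle=\int_{i\nu/2}^{3i\nu/2}q(\mu)\e^{E(\mu)}d\mu .
$$
The segment of integration can be replaced by $\Gamma_r$.
For $|k-\nu|\ge\nu/2$ we have $0\le\re E(ik)\le4/(\nu^2M)$.
Hence, uniformly in $P$, in real $s$ and in $M\ge1$,
\begin{equation}
\begin{gathered}
\chi(\tau+s,t,\eta)=\langle(\mu-1)\e^{\mu s}\rangle+O(1),\\
\chi_\tau=\langle(\mu-1)\mu\rangle+O(1),\qquad g=\langle(\mu-1)/\mu\rangle+O(1).
\end{gathered}
\label{br}
\end{equation}

Let $M\to\infty$ and $P/M\to(X,T,H)$, and let $\Gamma_r$ contain a dominant saddle $\mu_*$.
Then $E'$ has a simple zero $\mu_M\to\mu_*$, and we shift the contour locally so that it passes through $\mu_M$.
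The saddle-point expansion, with the uniform remainder of Ref.~\cite[Theorem~7.7.5]{Hor}, gives
\begin{equation}
\langle q\rangle=I\left[q\left(1+O(M^{-1})\right)-\frac{q''}{2E''}+\frac{q'E'''}{2E''^2}+O(M^{-2})\right].
\label{sp0}
\end{equation}
Here $I=\e^E(-2\pi/E'')^{1/2}$, and all functions are evaluated at $\mu_M$.
Replacing $q$ by $(\mu-1)q$, we obtain
\begin{equation}
\langle(\mu-1)q\rangle=J\left[zq(\mu_M)+q'(\mu_M)+O\Big(\frac{1+|z|}M\Big)\right],
\label{sp}
\end{equation}
where
$$
J=-\frac I{E''},\qquad z=-(\mu_M-1)E''-\frac{E'''}{2E''}.
$$
The factor $J$ is exponentially large, so the terms $O(1)$ in (\ref{br}) are negligible.

Define the point $P_M=(\tau_M,t_M,\eta_M)$ by
\begin{equation}
\eta_M=MH_1,\qquad \tau_M+\eta_M+2it_M=M(1-i\nu)^{-2}+\zeta ,
\label{centre}
\end{equation}
where $\zeta$ is a complex constant.
For $P=P_M$ the limit phase does not depend on $\zeta$ and satisfies $\Phi'(1)=0$.
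Since $Z(1,H_1)>0$, the point $\mu_*=1$ is a dominant saddle.
Also $E'(1)\to\zeta$, so $z\to\zeta-\Phi'''(1)/(2\Phi''(1))$.
We choose $\zeta$ so that this limit is $\frac12$, and denote the value of $J$ at $P_M$ by $J_M$.

For any sequence of points along which $z$ is bounded, we have $\mu_M-1=O(1/M)$, and hence $E'(1)=O(1)$.
By (\ref{Z}), it follows that
$$
\re E(\mu_M)=MZ(1,\eta/M)+O(1)=MZ_1-2(\eta-\eta_M)+O(1).
$$
With $\asymp$ denoting equality up to bounded factors, such a sequence satisfies
\begin{equation}
|J|^2\asymp|J_M|^2\e^{-4(\eta-\eta_M)},\qquad |J_M|^2\asymp M^{-3}\e^{2MZ_1}.
\label{J}
\end{equation}

We now complete the construction. In (\ref{DT}) and (\ref{delta}) we use the pair
\begin{equation}
\begin{gathered}
F_M=|J_M|^2F(Y),\qquad f_M=J_M\sqrt{Y'}\,f(Y),\\
Y(\eta)=\frac M6\left[Z_1-L\Big(1-\frac\eta M\Big)\right].
\end{gathered}
\label{FM}
\end{equation}
Here $Y(\eta_M)=0$, $Y'=L'/6>0$, and $Y'\ge1$ for $\eta\le\eta_M$.
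We have $F_M'=-|f_M|^2$.
Admissibility and (\ref{J}) give, with $h=1-\eta/M$ and a constant $c>0$ independent of $M$,
\begin{equation}
\begin{gathered}
F_M\ge cM^{-3}\e^{2ML_+(h)},\qquad F_M\ge c|J_M|^2\left(1+\e^{-12(\eta-\eta_M)}\right),\\
|f_M|^2\le2L'(h)F_M .
\end{gathered}
\label{Fb}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}(a), (b)]
Statement (a) follows from (\ref{chi}) and (\ref{Fb}), since $L'$ is bounded.

Let $P$ range over a bounded set.
Apply (\ref{sp}) at the point $P_M$ with $q=\e^{\theta(\mu)}$, where $\theta$ is evaluated at $P$.
This gives
$$
\chi(P_M+P)/J_M\to(w+\tfrac12)\e^{\theta(1)}
$$
uniformly.
The choices $q=\mu\e^\theta$ and $q=\e^\theta/\mu$ give the corresponding limits of $\chi_\tau$ and $g$.
Further, $Y(\eta_M+\eta)\to\eta$ and $Y'(\eta_M+\eta)\to1$.
Hence $F_M/|J_M|^2\to F$ and $f_M/J_M\to f$.

To pass to the limit in the integral (\ref{delta}), take $q=\e^{\theta+\mu s}$ with $s\le0$.
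Split $\Gamma_r$ into a short arc around $\mu=1$ and the rest.
For the short arc, the remainder in (\ref{sp}) is controlled by $\sup|q|$ on a disc contained in $\rho>\frac12$.
Its contribution is therefore at most $C|J_M|\e^{s/2}$.

On the rest of the contour, and on the part $|k-\nu|\ge\nu/2$ of (\ref{chi}), the integrand is $\e^{\mu s}$ times a function of $\mu$ of size $O(\e^{-cM}|J_M|)$.
These contributions have norm $O(\e^{-cM}|J_M|)$ in $L^2(s<0)$.
On the imaginary axis this follows from Plancherel's theorem.
On the circular arcs it follows from Minkowski's inequality, because $\|\e^{\mu s}\|=(2\rho)^{-1/2}$ is integrable along them.

By dominated convergence, $\chi/J_M$ converges in $L^2$ on the half-line of integration, uniformly in $P$.
Formulas (\ref{DT}) now give (b), with the origin at $P_M$.
\end{proof}

\subsection{The far field}

When $|P|\gg M$, saddle points may merge with each other and with the pole of $E$.
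We treat all these cases together by repeated division and integration by parts, a device due to Bleistein \cite{Bl}.

\begin{lemma}\label{L4}
If $M\to\infty$ and $|P|/M\to\infty$, then $g$, $\chi$ and $\chi_\tau$ are $o(\sqrt\delta)$.
\end{lemma}

\begin{proof}
Put $R=|P|$.
It suffices to consider sequences for which $P/R$ has a limit $(X,T,H)\ne0$. Then
$$
V=\frac{(\xi+M^{-2})^2E'}{R}=\frac{(\xi+M^{-2})^2\theta'-M}{R}\ \to\
V_\infty=\xi^2\Big(X+2i\mu T+\frac H{\mu^2}\Big)\not\equiv0 .
$$
Let $\Omega_a$ be the $a$-neighbourhood of the segment $[i\nu/2,3i\nu/2]$, and let $\|\cdot\|_a$ be the supremum norm on it.
Fix $a_0<\nu/4$ so small that all zeros of $V_\infty$ in the closure of $\Omega_{2a_0}$ lie on the segment.
Let $d$ be their number, counted with multiplicity.
For large $M$, the function $V$ has $d$ zeros in $\Omega_{2a_0}$, which tend to those of $V_\infty$.
Also, $|V|$ is bounded away from zero on $\Omega_{2a_0}\setminus\Omega_{a_0/2}$.

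Let $q_l$ be bounded and holomorphic in $\Omega_a$, where $a_0\le a\le2a_0$.
Write $q_l=\pi_l+V\tilde q_l$, where $\pi_l$ is the polynomial of degree less than $d$ that interpolates $q_l$ at the zeros of $V$.
Hermite's formula and the maximum principle give $\|\pi_l\|_a+\|\tilde q_l\|_a\le C\|q_l\|_a$.
Since $\e^E$ is bounded at the ends of the segment, integration by parts gives
$$
\langle q_l\rangle=\langle\pi_l\rangle+\langle q_{l+1}\rangle+O(\|q_l\|_a/R),\qquad
q_{l+1}=-\frac1R\left[(\xi+M^{-2})^2\tilde q_l\right]' .
$$
By Cauchy's estimate, $\|q_{l+1}\|_{a-a'}\le C_1\|q_l\|_a/(Ra')$.

Start from $q_0=q$ and $a=2a_0$.
Take $a'=a_0/2$ at the first step, and $a'=2C_1/R$ at the next $K=\lfloor a_0R/(4C_1)\rfloor$ steps.
For $1\le l\le K+1$, the norm of $q_l$ is then at most $CR^{-1}2^{-l}\|q\|_{2a_0}$.

To estimate the last term, use $\Gamma_r$ with $r=\sqrt{M/R}$.
On this contour $\re E\le CRr+M/r=o(R)$.
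Since $K$ is proportional to $R$, we get $\langle q_{K+1}\rangle\to0$.
Consequently, uniformly for $q$ bounded in $\Omega_{2a_0}$,
\begin{equation}
\langle q\rangle=\sum_{j=0}^{d-1}\left[c_j(q)+o(1)\right]\langle\mu^j\rangle+o(1),
\label{fr}
\end{equation}
where $\sum c_j(q)\mu^j$ interpolates $q$ at the zeros of $V_\infty$.

Let $W=\max_{j<d}|\langle\mu^j\rangle|$.
Since $\delta\ge F_M\to\infty$, by (\ref{br}) and (\ref{fr}) it is enough to show that $W=o(\sqrt\delta)$.
Suppose instead that $W\ge c\sqrt\delta$ along a subsequence.
We may assume that $\langle\mu^j\rangle/W\to e_j$, where not all $e_j$ vanish.
Then, locally uniformly in $s$,
$$
\chi(\tau+s,t,\eta)/W\to v(s)=\sum_je_jc_j\left((\mu-1)\e^{\mu s}\right).
$$
The functional $\sum e_jc_j$ is a nonzero combination of values and derivatives at points of the imaginary axis, where $\mu-1\ne0$.
Thus $v$ is a nonzero exponential polynomial with purely imaginary exponents.
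Such a function is not square integrable on a half-line.
But (\ref{delta}) and Fatou's lemma give $\int_{-\infty}^0|v|^2ds\le c^{-2}$, a contradiction.
\end{proof}

\subsection{Global bounds}

\begin{proof}[Proof of Theorem~\ref{T1}(c), (d)]
If (c) is false, one of its inequalities fails along a sequence with $M\to\infty$ and $|P-P_M|\to\infty$.

Note first that $g$, $\chi$ and $\chi_\tau$ cannot all be $o(\sqrt\delta)$ along any subsequence.
Otherwise (\ref{DT}) and (\ref{Fb}) would give $(\psi_1,\psi_2,u)\to(1,0,0)$.
By Lemma~\ref{L4}, we may therefore assume that $P/M$ has a finite limit, and apply Lemma~\ref{L3} to it.
Case (A) is excluded, because then (\ref{br}) and the first inequality in (\ref{Fb}) show that the three functions are $o(\sqrt{F_M})$.
So case (B) holds.

Suppose that $z$ is bounded along a subsequence.
Then $E'(1)=O(1)$, so $\tau+\eta+2it$ stays within a bounded distance of its value at $P_M$.
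This forces $|\eta-\eta_M|\to\infty$.
By (\ref{J}) and the second inequality in (\ref{Fb}), $|J|^2=o(F_M)$.
In view of (\ref{sp}), this is excluded too.

Hence $|z|\to\infty$, and (\ref{sp}) gives
$$
\frac{\chi(\tau+s,t,\eta)}{Jz}\to\e^{\mu_*s},\qquad
\frac{\chi_\tau}{Jz}\to\mu_*,\qquad \frac g{Jz}\to\frac1{\mu_*}.
$$
By Fatou's lemma, $\delta\ge F_M+(1-o(1))|Jz|^2/(2\rho_*)$.
Along a subsequence, $|Jz|^2/(2\rho_*\delta)\to p\in[0,1]$ and $\limsup F_M/\delta\le1-p$.
Formulas (\ref{DT}) and the last inequality in (\ref{Fb}) yield
$$
\begin{gathered}
u\to8\rho_*^2p(1-p)\in[0,2\rho_*^2],\qquad
|\psi_1|^2\to1-\frac{4\rho_*^2p(1-p)}{|\mu_*|^2}\le1,\\
\limsup|\psi_2|^2\le4\rho_*L'p(1-p)\le\rho_*L' .
\end{gathered}
$$
By the strict bounds in (B), all inequalities in (c) hold for large $M$.
This contradiction proves (c).
Statement (d) follows from (b), (c) and (\ref{16}) after $M_0$ is increased.
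\end{proof}

\section{The scalar system and lumps of higher order}

The function $f$ is tied to the second short-wave component.
We now show that a rapidly oscillating part of the first component can take over its role.

\begin{theorem}\label{T2}
Let $(\psi_1,\psi_2,u)$ be a solution from Lemma~\ref{L2}, and let $\varepsilon>0$.
There are $\kappa>0$ and a solution $(\psi,0,\tilde u)$ from Lemma~\ref{L2} such that
$$
|\tilde u-u|+|\psi-\psi_1-\e^{-i\eta/\kappa}\psi_2|\le\varepsilon\quad\text{on }\mathbb R^3 .
$$
\end{theorem}

\begin{proof}
Let $\vartheta\in C_0^\infty(-\frac12,\frac12)$ be even, nonincreasing on the positive axis, and equal to $1$ near $0$.

We first reduce to compactly supported $f$.
Replace $f$ by $\vartheta(\eta/B)f$, keeping $F(0)$ fixed.
The new function $F$ is at least $\max(\inf F,\vartheta(\eta/B)^2F)$.
So $\inf F$ does not decrease and $\sup|f|^2/F$ does not increase.
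The two solutions coincide where $\vartheta(\eta/B)=1$, and both obey (\ref{decay}) with a constant independent of $B$.
They are therefore uniformly close for large $B$.

Now let $f=\int\hat f(\omega)\e^{i\omega\eta}d\omega$ have compact support. Put
$$
g_\kappa=\int\hat f(\omega)\vartheta(\kappa\omega)\e^{\theta(ik)}d\omega,\qquad
\frac1k=\frac1\kappa+\omega,\qquad \chi_\kappa=\partial_\tau g_\kappa .
$$
Here $2\kappa/3<k<2\kappa$, so these functions have the form (\ref{packet}).
Also, $|g_\kappa|\le C$ and $|\chi_\kappa|+|\partial_\tau\chi_\kappa|\le C\kappa$ on $\mathbb R^3$.
Apply Lemma~\ref{L2} to $g+g_\kappa$, with zero in place of $f$ and with
$$
\delta_\kappa=F(+\infty)+\int_{-\infty}^\tau|\chi+\chi_\kappa|^2d\tau' .
$$
This defines $\psi$ and $\tilde u$.

As $\kappa\to0$, we have $\e^{-i\eta/\kappa}g_\kappa\to f$ uniformly in $\eta$ and in $L^2(d\eta)$, locally uniformly in $(\tau,t)$.
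Moreover,
$$
\int_{-\infty}^\tau|\chi_\kappa|^2d\tau'=\int_\eta^\infty|g_\kappa|^2d\eta' .
$$
Indeed, the two sides have the same $\eta$-derivative, and both vanish as $\eta\to+\infty$.
For the left side, this follows by integration by parts in $k$, since the phase has no stationary point for $\tau'\le\tau$ and large $\eta$.

The right side tends to $F(\eta)-F(+\infty)$.
The cross term in $\delta_\kappa$ is at most $C\kappa\int|\chi|d\tau'$, and $\chi$ is a Schwartz function of $\tau$.
Hence $\delta_\kappa\to\delta$ locally uniformly, and (\ref{DT}) gives the required estimate on any bounded set.

Outside a large ball, $\chi$ and $\chi_\tau$ are small.
The functions $g$, $g_\kappa$ and $f$ are uniformly bounded, and $\delta,\delta_\kappa\ge F(+\infty)>0$.
So, for small $\kappa$, both solutions are close to the background there.
\end{proof}

Theorems~\ref{T1} and \ref{T2} give rogue lumps $\varphi_n=a_n\psi$ of system (\ref{YO}) for every $N\ge1$, all signs $\sigma_n$ and every background with $A\ne0$.
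After $\varepsilon$ is renamed, their long wave is within $\varepsilon$ of $U$ on any prescribed ball, lies in $[-\varepsilon,2+\varepsilon]$ for $|P|\ge R_0$, and nowhere exceeds $16+\varepsilon$.
They satisfy
$$
|u|+\sum_{n=1}^N|\varphi_n-a_n|\le C(1+|\tau|+|x|+|y|)^{-2/3}.
$$
With the choice (\ref{ex}) and small $\alpha$, all components are as close as we wish to the usual lump on any prescribed bounded set.
The short-wave bound in (c) becomes $|\psi|\le3\sqrt2+\varepsilon$.

Finally, consider the iterated DT of Ref.~\cite{U1}.
Let $g^{(l)}$, $\chi^{(l)}=g^{(l)}_\tau$ be finitely many solutions of the linear equations of Lemma~\ref{L1} that decay rapidly as $\tau\to-\infty$.
Let $\mathcal C$ be a constant Hermitian matrix.
Wherever the matrix $\Delta$ below is invertible, system (\ref{red}) has the solution $\psi_2=0$,
\begin{equation}
\begin{gathered}
\psi_1=1-\sum_{j,l}\chi^{(j)}(\Delta^{-1})_{jl}\,g^{(l)*},\qquad u=2(\log\det\Delta)_{\tau\tau},\\
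\Delta_{lj}=\mathcal C_{lj}+\int_{-\infty}^\tau\chi^{(l)*}\chi^{(j)}d\tau' .
\end{gathered}
\label{it}
\end{equation}
Let each $g^{(l)}$ be a finite linear combination of $\e^{\theta(\mu)}$ and its $\mu$-derivatives at points with $\re\mu>0$.
Let $\mathcal C\ge0$, and let $\Delta$ be invertible everywhere.
This class includes lumps of any order, multi-lumps, and their interactions with line solitons \cite{CCFM,RPHK,U1}.

\begin{theorem}\label{T3}
Every solution (\ref{it}) of this class is a locally uniform limit of smooth solutions of system (\ref{red}) that have $\psi_2=0$ and satisfy (\ref{decay}).
\end{theorem}

\begin{proof}
Fix $\mu_0$ with $\re\mu_0>0$.
Choose $H=0$ and real $X$, $T$ such that $X+2i\mu_0T=(\mu_0-i\nu)^{-2}$.
Since $Z(\mu_0,0)>0$, the point $\mu_0$ is a dominant saddle by Lemma~\ref{L3}.
Omit the factor $ik-1$ in (\ref{chi}), move the origin to $M(X,T,0)$, and divide by $I$.
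By (\ref{sp0}) and the proof of Theorem~\ref{T1}(b), these functions tend to $\e^{\theta(\mu_0)}$.
The convergence holds pointwise for $g$, $\chi$ and $\chi_\tau$, and in $L^2(-\infty,\tau)$ for $\chi$, all locally uniformly in $P$.

Derivatives in $\mu$ are limits of difference quotients in the same sense.
Hence each $\chi^{(l)}$ is a limit of functions (\ref{packet}).
Substitute these functions into (\ref{it}), and add to $\mathcal C$ a positive multiple of the unit matrix that tends to zero.
The resulting solutions converge to the given one.
For each of them $\Delta^{-1}$ is bounded on $\mathbb R^3$, so (\ref{decay}) follows as in Lemma~\ref{L2}.
\end{proof}

Theorem~\ref{T3} is close in spirit to the Runge-type approximation theorems for the Schr\"odinger equation in Ref.~\cite{EP}.

\section{Conclusion}

A rogue lump of the two-dimensional YO system needs no permanent companion waves.
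It can grow out of a disturbance of the constant background that is uniformly small in the remote past, live for a prescribed time, and disperse completely.
The accompanying long waves never exceed one eighth of the amplitude of the developed lump, up to an arbitrarily small error.
Neither a second short-wave component nor nonlinear terms of different signs are required.

The localized solutions are given by quadratures rather than elementary functions.
The global amplitude bounds are proved for the fundamental bright lump; for other lumps we have proved only localization and local approximation.
Our bounds on the accompanying short waves are much weaker than the bound on the long wave, and we do not claim that they are optimal.

\end{document}
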